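\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\nonab}{nonab}
\DeclareMathOperator{\diag}{diag}
\newcommand{\LocN}{\Loc_N^{\tilde X^\circ}(X^\circ)}
\newcommand{\LocS}{\Loc_N^{\tilde X^\circ,S}(X^\circ)}
\newcommand{\LocSh}{\Loc_N^{\tilde X^\circ,\hat S}(X^\circ)}

\begin{document}

\title{A Short Proof of Non-Abelianization for Reductive Groups}
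\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionita and Morrissey extended the non-abelianization map of Gaiotto, Moore and
Neitzke to reductive groups: a spectral network turns $N$-local systems with a
prescribed cameral cover into $G$-local systems. We give a short proof of their
theorem. At a branch point, the equation for the Stokes factors is solved by
multiplying three $2\times2$ matrices. At a joint, its logarithm is a triangular
system.

The first computation also shows that, when $G$ has a direct factor $SO(2n+1)$, the
original statement must be corrected by a choice of sign at some of the branch
points. With this correction, the proof covers all connected reductive groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gaiotto, Moore and Neitzke \cite{GMN} showed how to build rank $n$ local systems on a
punctured Riemann surface $X$ out of rank one local systems on a branched cover, a
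procedure known as non-abelianization. The pushforward of a rank one local system has
monodromy around the set $P$ of branch points. To remove it, one cuts $X$ along an
oriented graph $\cW$, the spectral network, and glues the local system back together
with unipotent automorphisms, the Stokes factors. The points where lines of $\cW$
meet are called joints. New lines must start there if the gluing is not to create
further monodromy, as was first seen in \cite{BNR}. The case of $SL(2)$ is worked out
in \cite{HN,Nik} and, for closed surfaces, in \cite{HM}. A Floer-theoretic treatment
in rank $n$ is given in \cite{CN}.

Ionita and Morrissey \cite{IM} carried the construction over to a reductive group
$G$; see \cite[Chapter 25]{KKRTT} for a survey. Let $T$ be a maximal torus, $N$ its
normalizer and $W=N/T$. The branched cover becomes a cameral cover $\tilde X\to X$,
which restricts to a principal $W$-bundle $\tilde X^\circ$ over
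$X^\circ=X\setminus P$. The input becomes an $N$-local system $E$ on $X^\circ$ with
$E/T\cong\tilde X^\circ$, subject to a condition at $P$ called the $S$-monodromy
condition. These form a stack $\LocS$. The main result of that paper
\cite[Construction 5.18]{IM} states that regluing along a basic abstract spectral
network gives a morphism from $\LocS$ to $\Loc_G(X)$. We know of no other proof in
this generality.

Our purpose is to give a short one. We take the definitions from \cite{IM}, but use
none of its results.

\subsection{Non-abelianization}

The edges of $\cW$ are labelled by roots. A \emph{Stokes datum} on $E$ assigns to
each edge an automorphism of $E\times_NG$ lying in the corresponding root subgroup.
It is \emph{consistent} if the reglued local system has no monodromy around the
branch points and the joints, and so extends to $X$.

The monodromy of $\tilde X$ around a branch point is a reflection $s_\alpha$, and the
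root $\alpha$ comes with a homomorphism $I_\alpha\colon SL(2)\to G$. Let $k$ be the
number of branch points for which $I_\alpha$ is not injective. Then $k=0$ unless $G$
has a direct factor $SO(2n+1)$ with $n\geq1$ \cite[\S0.3]{DG}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $G$ be a connected reductive group and $\cW$ a basic abstract spectral network.
The pairs consisting of an $N$-local system with cameral cover $\tilde X$ and a
consistent Stokes datum form a finite \'etale cover $\LocSh$ of $\LocS$. This cover
has degree $2^k$ and does not depend on $\cW$. Regluing defines a morphism of
algebraic stacks from it to $\Loc_G(X)$. In particular, if $k=0$ then consistent
Stokes data exist and are unique, and $\cW$ determines a morphism
\[
\nonab\colon\LocS\longrightarrow\Loc_G(X).
\]
\end{theorem}

For $k=0$ this is the theorem of Ionita and Morrissey, and the morphism is theirs.
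They state the same result when $k>0$, but there it fails, already for
$PGL(2)=SO(3)$. Consistent Stokes factors then cannot be chosen algebraically on
$\LocS$ (Proposition \ref{prop:nosection}), and different choices can give
non-isomorphic $G$-local systems (Example \ref{ex:pgl2}). The cover in Theorem
\ref{thm:intro} is the required correction. The same groups are known to need extra
data at the ramification points in the abelianization of Higgs bundles \cite{Sco,DG}.

\subsection{Stokes factors}

As in \cite{GMN,IM}, we find the Stokes factors one vertex at a time, following the
orientation of the network. The argument is shorter for two reasons.

The first concerns the joints. There one must solve an equation
$u_1^{\pm1}\cdots u_r^{\pm1}=1$, in which known incoming factors and unknown outgoing
factors are interspersed in any order. In \cite[Theorem 3.39]{IM} this is done by
induction over the faces of a cone of roots. On each face the unknowns are commuted
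past the other factors until they are adjacent, repeated roots are collected, and a
factorization theorem for unipotent groups is applied. We do not move any factor. We
take the logarithm of the whole product, and a comparison of $T$-weights shows that
the resulting equations are triangular (Theorem \ref{thm:joint}).

The ingredients of this step are not new. Comparing weights is the usual way to
derive Chevalley's commutator relations \cite[\S8.2]{Spr}. Induction on height is
used in \cite[Proposition 3.27]{IM} for products with one factor for each root.
Solving a scattering diagram order by order is an idea of Kontsevich and Soibelman
\cite{KS}; see also \cite[Theorem 2.1.4]{Bou}. Our observation is that the weight
argument applies to the entire product, with its repeated roots, so that no
commutation relations or nilpotent quotients are needed.

The second reason is that we define the Stokes factors by the equations they satisfy,
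as is done for $SL(2)$ in \cite{HN}, and then find all the solutions. In \cite{IM}
the factors at a branch point are defined by a formula in a Chevalley basis. One then
has to prove that they depend neither on the basis nor on a trivialization
\cite[\S\S3.1, 5.3]{IM}. The equations involve no such choices, so these
verifications disappear. Counting the solutions is also what brings the number $k$ to
light.

\subsection{Outline}

Section \ref{sec:moduli} presents the moduli stacks as quotients. Section
\ref{sec:lie} contains the two local computations, and Section \ref{sec:networks}
recalls spectral networks and regluing. Section \ref{sec:nonab} proves the theorem
and then explains why the cover is needed when $k>0$.

\subsection{Conventions and notation}

\begin{itemize}
\item We work over $\C$, and $A$ denotes a commutative $\C$-algebra.
\item $G$ is a connected reductive group, $q\colon N\to W$ is the quotient map, and
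$\Phi$ is the set of roots. For $\gamma\in\Phi$, $e_\gamma$ is any non-zero root
vector and $U_\gamma=\exp(\C e_\gamma)$ is the root subgroup.
\item $X$ is a connected compact Riemann surface with a finite, non-empty set of
points removed.
\item $\tilde X\to X$ is a smooth cameral cover. We use only that it is a principal
$W$-bundle away from a finite set $P$, and that its monodromy around each point of
$P$ is a reflection.
\item Groups act on principal bundles on the right, and paths are composed from right
to left.
\end{itemize}

\section{The Moduli Space of Local Systems}\label{sec:moduli}

In this section we put coordinates on the stacks of local systems. The surface $X$ is
homotopy equivalent to a wedge of circles, say $b$ of them. Hence the stack of
$G$-local systems is $\Loc_G(X)=[G^b/G]$, in the derived as well as the classical
sense.

Let $\LocN$ be the stack of $N$-local systems $E$ on $X^\circ$ with an isomorphism
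$E/T\cong\tilde X^\circ$. A \emph{frame} of $E$ at $x$ is a point of the fibre $E_x$
(a section, if $E$ is a family). Each frame lies over a sheet of $\tilde X^\circ$.

Fix a point $x_0\in X^\circ$ and a sheet $\tilde x_0$ above it. Since $X$ is not
compact, $\pi_1(X^\circ,x_0)$ is freely generated by loops $\ell_1,\dots,\ell_b$ and
$\sigma_p$, $p\in P$. Here $\sigma_p$ follows a path $\tau_p$ to a small circle around
$p$, goes around it counterclockwise, and returns. Let $w_j$ and $s_{\alpha_p}$ be the
monodromies of $\tilde X^\circ$ along $\ell_j$ and $\sigma_p$, starting from
$\tilde x_0$. A local system with a frame over $\tilde x_0$ is the same thing as its
tuple of monodromies, and the frames over $\tilde x_0$ form a $T$-torsor. Therefore
\begin{equation}\label{eq:Z}
\LocN=[Z/T],\qquad
Z=\prod_{j=1}^b q^{-1}(w_j)\times\prod_{p\in P}q^{-1}(s_{\alpha_p}),
\end{equation}
where $T$ acts by conjugation. We write $m_p$ for the monodromy along $\sigma_p$.

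\section{Lie Theory and Stokes Data}\label{sec:lie}

In this section we solve the equations that will arise at a branch point and at a
joint. We use the following standard facts; see \cite[Chapters 7 and 8]{Spr} for the
structure theory of reductive groups.

\begin{itemize}
\item For $n\in N$ we have $nU_\gamma n^{-1}=U_{q(n)\gamma}$, and for $t\in T$ we have
$t\exp(ze_\gamma)t^{-1}=\exp(\gamma(t)ze_\gamma)$.
\item For each root $\alpha$ there is a homomorphism $I_\alpha\colon SL(2)\to G$, with
kernel contained in $\{\pm1\}$, which maps the upper and lower unitriangular subgroups
isomorphically onto $U_\alpha$ and $U_{-\alpha}$. The preimage of $T$ is the diagonal
torus, and the preimage of $q^{-1}(s_\alpha)$ is its coset of antidiagonal matrices.
\item If $\Phi_+$ is a system of positive roots, the $U_\gamma$ with
$\gamma\in\Phi_+$ lie in a unipotent group $U_+$ with Lie algebra
$\fu_+=\bigoplus_{\gamma\in\Phi_+}\C e_\gamma$. As for any unipotent group in
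characteristic zero, $\exp\colon\fu_+\to U_+$ is an isomorphism of varieties. Its
inverse $\log$ commutes with conjugation by $T$.
\end{itemize}

\subsection{Branch points}

Put
\[
x_\alpha(z)=I_\alpha\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
y_\alpha(z)=I_\alpha\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
n_\alpha(a)=I_\alpha\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:branch}
Let $m$ be an $A$-point of $q^{-1}(s_\alpha)$. The solutions of
\[
m\,u_1u_2u_3=1,\qquad (u_1,u_2,u_3)\in(U_\alpha\times U_{-\alpha}\times U_\alpha)(A),
\]
correspond bijectively to the units $a\in A^\times$ with $n_\alpha(a)=m$, by
\[
(u_1,u_2,u_3)=\bigl(x_\alpha(-a),\,y_\alpha(a^{-1}),\,x_\alpha(-a)\bigr).
\]
\end{lemma}

\begin{proof}
We have $x_\alpha(z_1)y_\alpha(z_2)x_\alpha(z_3)=I_\alpha(M)$, where
\[
M=\begin{pmatrix}1+z_1z_2&z_1+z_3+z_1z_2z_3\\ z_2&1+z_2z_3\end{pmatrix}.
\]
If $I_\alpha(M)=m^{-1}$, then $M$ is antidiagonal. Now $M$ is antidiagonal exactly
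when $(z_1,z_2,z_3)=(-a,a^{-1},-a)$ for a unit $a$, and in that case
$I_\alpha(M)=n_\alpha(a)^{-1}$.
\end{proof}

Conjugating the identity $n_\alpha(a)^{-1}=x_\alpha(-a)y_\alpha(a^{-1})x_\alpha(-a)$ by
$t\in T$ gives
\begin{equation}\label{eq:conj}
t\,n_\alpha(a)\,t^{-1}=n_\alpha(\alpha(t)a).
\end{equation}

\subsection{Joints}

A \emph{scattering diagram} is a sequence of roots $\gamma_1,\dots,\gamma_r$ with signs
$\epsilon_1,\dots,\epsilon_r$, subject to two conditions. Call an index $i$
\emph{incoming} if $\epsilon_i=-1$ and \emph{outgoing} if $\epsilon_i=1$. Let $C$ be
the set of roots that are non-negative integral combinations of the incoming roots. We
require that:
\begin{itemize}
\item the incoming roots lie in some system of positive roots $\Phi_+$;
\item $i\mapsto\gamma_i$ is a bijection from the outgoing indices to $C$.
\end{itemize}
This is \cite[Definition 3.31]{IM} with the rays listed clockwise, except that we
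allow the incoming roots to repeat.

\begin{theorem}\label{thm:joint}
Consider a scattering diagram, and let $u_i\in U_{\gamma_i}(A)$ be given for the
incoming $i$. Then there are unique $u_i\in U_{\gamma_i}(A)$, for the outgoing $i$,
such that
\[
u_1^{\epsilon_1}\cdots u_r^{\epsilon_r}=1.
\]
They are given by a morphism of schemes
$\prod_{\epsilon_i=-1}U_{\gamma_i}\to\prod_{\epsilon_i=1}U_{\gamma_i}$.
\end{theorem}

\begin{proof}
Write $u_i=\exp(z_ie_{\gamma_i})$. All the $\gamma_i$ are positive, so the product
lies in $U_+$, and
\[
\log\bigl(u_1^{\epsilon_1}\cdots u_r^{\epsilon_r}\bigr)
=\sum_{\delta\in\Phi_+}F_\delta(z_1,\dots,z_r)\,e_\delta
\]
for some polynomials $F_\delta$ with complex coefficients. We must solve $F_\delta=0$
for all $\delta$.

Conjugation by $t\in T$ multiplies $z_i$ by $\gamma_i(t)$ and $F_\delta$ by
$\delta(t)$. Hence every monomial $z_1^{d_1}\cdots z_r^{d_r}$ of $F_\delta$ satisfies
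\begin{equation}\label{eq:weight}
d_1\gamma_1+\dots+d_r\gamma_r=\delta.
\end{equation}
In particular $F_\delta$ vanishes identically unless $\delta\in C$. Setting all
variables but one equal to zero determines the linear terms:
\[
F_\delta=\sum_{i\,:\,\gamma_i=\delta}\epsilon_iz_i+Q_\delta,
\]
where the monomials of $Q_\delta$ have degree at least two. By \eqref{eq:weight},
$Q_\delta$ involves only those $z_i$ for which $\gamma_i$ has smaller height than
$\delta$. (The height of a root is the sum of its coefficients in the simple roots.)

For $\delta\in C$, exactly one outgoing index $i$ has $\gamma_i=\delta$. The equation
$F_\delta=0$ therefore says that this $z_i$ equals a certain polynomial in the
incoming variables and the outgoing variables of smaller height. By induction on the
height, the system has exactly one solution, and that solution is polynomial in the
incoming variables.
\end{proof}

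\begin{example}
Let $G=SL(3)$, with $[e_\alpha,e_\beta]=e_{\alpha+\beta}$. Take the roots
$\alpha,\beta,\alpha,\alpha+\beta,\beta$, of which the first two are incoming. Then
$F_\alpha=z_3-z_1$, $F_\beta=z_5-z_2$ and
\[
F_{\alpha+\beta}=z_4+\tfrac12(z_1z_2-z_1z_5+z_2z_3+z_3z_5).
\]
Thus the two old lines keep their factors, and the new line has $z_4=-z_1z_2$.
\end{example}

\section{Cameral and Spectral Networks}\label{sec:networks}

In this section we recall the networks of \cite{IM}, and describe regluing along them.

\subsection{Abstract spectral networks}

The following restates \cite[Definitions 4.4 and 4.6]{IM} in terms of a graph on $X$,
keeping only the conditions that we use. The edges are the segments into which the
joints divide the Stokes curves.

\begin{definition}\label{def:network}
A \textbf{basic abstract spectral network} is a finite oriented graph $\cW$, properly
embedded in $X$, whose vertices are the branch points and a set $\cJ\subset X^\circ$
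of joints. Each edge starts at a vertex, and either ends at a joint or runs out to an
end of $X$. Each lift $\tilde c$ of an edge to $\tilde X^\circ$ is labelled by a root
$\gamma(\tilde c)$, with $\gamma(\tilde c\,w)=w^{-1}\gamma(\tilde c)$ for $w\in W$.
The labelled lifts form the \textbf{cameral network}. We require the following.
\begin{enumerate}
\item\label{it:branch} A branch point has three edges, all outgoing. Each component of
the preimage of a small circle around it meets six lifted edges. They are labelled
alternately by $\alpha$ and $-\alpha$, where $s_\alpha$ is the reflection preserving
the component.
\item\label{it:joint} On each sheet above a joint, the labels and orientations of the
edges, read clockwise, form a scattering diagram.
\item\label{it:acyclic} $\cW$ has no oriented cycle.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{IM} the branch points are replaced by boundary circles, and neighbourhoods
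of the punctures may be discarded before finiteness is required. Neither operation
affects local systems, and we keep the name $X$ for the smaller surface. Also,
acyclicity is imposed there on the cameral network. This implies \eqref{it:acyclic},
because some multiple of any cycle of $\cW$ lifts to a cycle in the finite cover.
\end{remark}

\subsection{Regluing}\label{subsec:reglue}

Let $E$ be an object of $\LocN$ over $\Spec A$, and put $E_G=E\times_NG$. A frame $f$
of $E$ represents an automorphism of a fibre of $E_G$ by the element $g$ of $G$ for
which $f\mapsto fg$.

\begin{definition}
A \textbf{Stokes datum} $u$ on $E$ consists of a locally constant automorphism $u_c$
of $E_G|_c$ for each open edge $c$, called its \textbf{Stokes factor}. In frames over
a lift $\tilde c$, the factor $u_c$ must lie in $U_{\gamma(\tilde c)}$.
\end{definition}

The condition holds in every frame once it holds in one, since
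$n^{-1}U_\gamma n=U_{q(n)^{-1}\gamma}$. As $c$ is contractible, to give $u_c$ is to
give an element of the root subgroup in one frame at one point of $c$.

The \emph{reglued local system} $E^u$ on $X\setminus(P\cup\cJ)$ is defined as follows.
Cover this surface by $X\setminus\cW$ and by disjoint open strips around the open
edges, and take $E_G$ on each of these sets. Glue the copy on the strip around $c$ to
the copy on $X\setminus\cW$ by the identity to the right of $c$, and by $u_c$ to the
left. There are no triple overlaps, so there is no cocycle condition. Parallel
transport in $E^u$ is that of $E_G$, with $u_c$ inserted whenever $c$ is crossed from
right to left and $u_c^{-1}$ whenever it is crossed the other way.

Take a small circle around a vertex $v$, and a frame $f$ at a point of the circle not
on $\cW$. Number the edges at $v$ clockwise from this point, and put $\epsilon_i=1$
if the $i$th edge is outgoing and $\epsilon_i=-1$ if it is incoming. Carry $f$
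counterclockwise around the circle in $E$, so that it returns as $fm$ with $m\in N$.
Let $u_i$ be the $i$th Stokes factor in the transported frame. The $r$th edge is
crossed first, so the monodromy of $E^u$ around $v$ is
\begin{equation}\label{eq:monodromy}
m\,u_1^{\epsilon_1}\cdots u_r^{\epsilon_r}.
\end{equation}

We call $u$ \textbf{consistent} if $E^u$ has trivial monodromy around every vertex. By
van Kampen's theorem $E^u$ then extends uniquely to a $G$-local system on $X$, again
denoted $E^u$. Gluing and extension are compatible with isomorphisms and with base
change. So $(E,u)\mapsto E^u$ is a morphism to $\Loc_G(X)$ from the stack of pairs
$(E,u)$ with $u$ consistent. It remains to identify that stack.

\section{Non-Abelianization}\label{sec:nonab}

In this section we describe the source of the non-abelianization map and prove the
main theorem. The last subsection, which the proof does not use, concerns the case
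$k>0$.

\subsection{The $S$-monodromy condition}

Let $n_\alpha=n_\alpha(1)$, and let $T_\alpha$ be the image under $I_\alpha$ of the
diagonal torus. The coset $n_\alpha T_\alpha$ is the image of the antidiagonal
matrices. Thus the map
\begin{equation}\label{eq:lift}
\Gm\longrightarrow n_\alpha T_\alpha,\qquad a\longmapsto n_\alpha(a),
\end{equation}
is an isomorphism if $I_\alpha$ is injective, and is the quotient by $a\mapsto-a$
otherwise.

The \emph{$S$-monodromy condition} of \cite[Definition 5.10]{IM} asks that
$m_p\in n_{\alpha_p}T_{\alpha_p}$ for all $p\in P$. With $Z$ as in \eqref{eq:Z},
consider
\[
Y=\prod_{j=1}^b q^{-1}(w_j)\times\prod_{p\in P}n_{\alpha_p}T_{\alpha_p}\subset Z,
\qquad
\hat Y=\prod_{j=1}^b q^{-1}(w_j)\times\prod_{p\in P}\Gm.
\]
We map $\hat Y$ to $Y$ by $m_p=n_{\alpha_p}(a_p)$. This is a finite \'etale cover of
degree $2^k$, where $k$ is the number of $p$ for which $I_{\alpha_p}$ is not injective.
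By \eqref{eq:conj} it is $T$-equivariant, if $t$ conjugates the first $b$ coordinates
of $\hat Y$ and multiplies $a_p$ by $\alpha_p(t)$.

\begin{definition}
We set $\LocS=[Y/T]$ and $\LocSh=[\hat Y/T]$.
\end{definition}

The first of these is the stack of \cite[Definition 5.11]{IM}.\footnote{The formula
there is a disjoint union over roots, which lists each coset
$n_\alpha T_\alpha=n_{-\alpha}T_{-\alpha}$ twice. Read literally, it gives a disjoint
union of copies of $[Y/T]$, and what follows applies to each copy.} It is defined
there as a derived fibre product, but no derived structure arises, because the
projection $Z\to\prod_pq^{-1}(s_{\alpha_p})$ is smooth. So all our stacks are smooth
and classical, and it suffices to work with families over ordinary rings.

\subsection{The non-abelianization map}

\begin{theorem}\label{thm:main}
Let $\cW$ be a basic abstract spectral network. The stack of pairs $(E,u)$, with $u$ a
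consistent Stokes datum on $E$, is isomorphic over $\LocN$ to $\LocSh$. Hence
$(E,u)\mapsto E^u$ defines a morphism of algebraic stacks
\[
\nonab\colon\LocSh\longrightarrow\Loc_G(X).
\]
If $k=0$, its source is $\LocS$.
\end{theorem}

\begin{proof}
Take an $A$-point of $Z$, that is, a family $E$ over $\Spec A$ with a frame $f$ over
$\tilde x_0$. Transport $f$ to each branch point $p$ along $\tau_p$, and to each joint
along some fixed path. By Definition \ref{def:network}\eqref{it:branch}, the labels
at $p$ read $\alpha_p,-\alpha_p,\alpha_p$ up to an overall sign. Sliding the end of
$\tau_p$ past one edge changes this sign and does not change $m_p$, so we may assume
that the sign is $+$.

By acyclicity we can list the vertices so that every edge ending at a vertex starts
at an earlier one. Each edge starts at exactly one vertex. We may therefore choose a
Stokes datum by going through the list and selecting, at each vertex $v$, the factors
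on the edges that leave $v$. When we reach $v$ the incoming factors are known, and
the triviality of \eqref{eq:monodromy} is an equation for the outgoing ones.
\begin{itemize}
\item At a branch point $p$ the equation is $m_pu_1u_2u_3=1$. By Lemma
\ref{lem:branch}, its solutions correspond to the $a_p\in A^\times$ with
$n_{\alpha_p}(a_p)=m_p$.
\item At a joint we have $m=1$. By Theorem \ref{thm:joint}, there is exactly one
solution, whatever the incoming factors are.
\end{itemize}
So the consistent Stokes data on $E$ correspond bijectively to the tuples $(a_p)$,
that is, to the $A$-points of $\hat Y$ above the given point of $Z$. The bijection
reads off $a_p$ from the factor $u_1=x_{\alpha_p}(-a_p)$ at $p$, so it is natural in
$A$. Thus $\hat Y$ represents the triples $(E,u,f)$.

Replacing $f$ by $ft^{-1}$ conjugates by $t$ the elements that represent the
monodromies and the Stokes factors. It therefore multiplies $a_p$ by $\alpha_p(t)$,
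and induces the given action of $T$ on $\hat Y$. Hence the stack of pairs $(E,u)$ is
$[\hat Y/T]$, and Section \ref{subsec:reglue} supplies the morphism to $\Loc_G(X)$.
Finally, if $k=0$ then $\hat Y\to Y$ is an isomorphism.
\end{proof}

\begin{remark}
When $k=0$, the factors of \cite[Construction 5.23]{IM} lie in the prescribed root
subgroups and cancel the monodromy at every vertex. By uniqueness they give the same
regluing as ours, so the two morphisms agree.
\end{remark}

\subsection{Odd orthogonal factors}

The kernel of $I_\alpha$ is that of the coroot $\alpha^\vee\colon\Gm\to T$. It is
non-trivial for the short roots of $SO(2n+1)$, $n\geq1$, and it can be non-trivial
only when $G$ has such a direct factor \cite[\S0.3]{DG}. For $G=PGL(2)$, for example,
$k$ is the number of all branch points.

\begin{proposition}\label{prop:nosection}
If $k>0$, the universal local system on $\LocS$ admits no consistent Stokes datum.
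\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, such a datum would give a section of $\hat Y\to Y$. But
$\hat Y$ is connected, being a product of cosets of $T$ and copies of $\Gm$, and a
connected finite \'etale cover of degree $2^k>1$ has no section.
\end{proof}

The step of \cite{IM} that fails in this case is Definition 5.24 there, which
conjugates a root element by a square root taken in $T_\alpha$. If $I_\alpha(-1)=1$,
the two square roots differ by $I_\alpha(\diag(i,-i))$. This element acts by $-1$ on
$e_{\pm\alpha}$, so the formula has two values. They are the two solutions in Lemma
\ref{lem:branch}.

The choice between them can affect the result, so $\nonab$ does not in general descend
to $\LocS$ either.

\begin{example}\label{ex:pgl2}
Let $X=\mathbb{P}^1\setminus\{0,1,\infty\}$, and let $\tilde X$ be the restriction of
the double cover of $\mathbb{P}^1$ branched at $e^{\pm i\pi/3}$. Join each branch
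point to the three punctures within its half-plane. Label the edges so that the two
entering $0$ have the same label on each sheet there. Since labels alternate at the
branch points, the same then holds at $1$ and $\infty$. This is a network without
joints, both for $SL(2)$ and for $PGL(2)$.

Choose loops around the three punctures and the two branch points that generate
$\pi_1(X^\circ)$, with the single relation that their product is $1$. For $SL(2)$,
let $E_+$ and $E_-$ be the $N$-local systems whose monodromies along these loops are
\[
1,\quad 1,\quad \pm1,\quad n,\quad \pm n^{-1},
\qquad\text{where } n=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
They induce the same $N$-local system $E$ for $PGL(2)$, and their consistent Stokes
data induce two consistent Stokes data on $E$.

A small loop around a puncture crosses two edges with the same label, so regluing
multiplies its monodromy $\pm1$ by a unipotent matrix. The traces of $\nonab(E_\pm)$
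around the punctures are therefore $2,2,\pm2$. The product of the three traces depends
only on the induced $PGL(2)$-local system, because two lifts to $SL(2)$ differ by
three signs with product $1$. Hence the two regluings of $E$ are not isomorphic.
\end{example}

\begin{thebibliography}{99}

\bibitem{BNR}
H.~L. Berk, W.~M. Nevins, and K.~V. Roberts, \emph{New Stokes' line in WKB theory},
J. Math. Phys. \textbf{23} (1982), 988--1002.

\bibitem{Bou}
P.~Bousseau, \emph{Scattering diagrams, sheaves, and curves}, arXiv:2002.08741.

\bibitem{CN}
R.~Casals and Y.~J. Nho, \emph{Spectral networks and Betti Lagrangians},
arXiv:2504.08144.

\bibitem{DG}
R.~Y. Donagi and D.~Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups
\textbf{7} (2002), 109--153; arXiv:math/0005132.

\bibitem{GMN}
D.~Gaiotto, G.~W. Moore, and A.~Neitzke, \emph{Spectral networks}, Ann. Henri
Poincar\'e \textbf{14} (2013), 1643--1731.

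\bibitem{HN}
L.~Hollands and A.~Neitzke, \emph{Spectral networks and Fenchel--Nielsen
coordinates}, Lett. Math. Phys. \textbf{106} (2016), 811--877.

\bibitem{HM}
J.~Horn and M.~M\"oller, \emph{Betti abelianization for closed surfaces}, with an
appendix joint with E.~Rogozinnikov, arXiv:2612.19268.

\bibitem{IM}
M.~Ionita and B.~Morrissey, \emph{Spectral networks and non-abelianization},
arXiv:2103.12285.

\bibitem{KKRTT}
C.~Kineider, G.~Kydonakis, E.~Rogozinnikov, V.~Tatitscheff, and A.~Thomas,
\emph{Spectral networks: bridging higher-rank Teichm\"uller theory and BPS states},
arXiv:2412.03588.

\bibitem{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic
spaces}, The unity of mathematics, Progr. Math., vol.~244, Birkh\"auser, 2006,
pp.~321--385.

\bibitem{Nik}
N.~Nikolaev, \emph{Abelianisation of logarithmic $\mathfrak{sl}_2$-connections},
Selecta Math. (N.S.) \textbf{27} (2021), no.~5, Paper No.~78.

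\bibitem{Sco}
R.~Scognamillo, \emph{An elementary approach to the abelianization of the Hitchin
system for arbitrary reductive groups}, Compositio Math. \textbf{110} (1998), 17--37.

\bibitem{Spr}
T.~A. Springer, \emph{Linear algebraic groups}, 2nd ed., Progr. Math., vol.~9,
Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
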